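\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\Ad}{\mathbb{A}}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\lev}{lev}

\title{Beyond first-order limit rules:\\ writing and clocking with simulational $\Gamma$-machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite time Turing machine can be run with limit rules other than the $\limsup$ rule. Bournez, Finkel and Girardot proved that the suprema $\Sigma$ and $\Tau$ of the accidentally writable and accidentally clockable ordinals agree for every simulational, looping stable rule that is first-order definable over the levels of $L$. We prove $\Sigma=\Tau$, and with it $\lambda=\gamma$ and $\zeta=\eta$, with definability replaced by a much weaker condition: the limit snapshot depends only, but in an arbitrary way, on the $\Sigma_1$ theory of the least admissible set containing the history. On the way we determine $\Sigma$ for every simulational rule. For first-order rules this replaces looping stability by a necessary and sufficient condition. Finally, a three-symbol counter-example shows that all three equalities can fail when $\Sigma_1$ is changed to $\Sigma_2$.
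\end{abstract}

\section{Introduction}

An infinite time Turing machine (ITTM), as defined by Hamkins and Lewis \cite{HL}, behaves at successor stages like an ordinary Turing machine. At a limit stage its head returns to the first cell, it enters a special state, and each cell receives the $\limsup$ of its earlier values.

Such a machine can reach an ordinal in two ways: it can write a code for it, or it can run for that many steps. Welch \cite{W1,W2} showed that the two ways lead equally far. In particular the supremum $\lambda$ of the writable ordinals is the supremum $\gamma$ of the halting times. Behind this lies the equality $\Sigma=\Tau$. Here $\Sigma$ bounds the ordinals whose codes ever appear on a tape, and $\Tau$ bounds the stages at which a tape shows something for the first time. We ask how much must be known about a limit rule for this equality to hold.

\subsection{Earlier work and the position of this paper}

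Friedman and Welch \cite{FW} built machines with $\Sigma_n$ limit rules for every $n$. Bournez, Finkel and Girardot \cite{BFG} took an axiomatic approach. They call a limit operator $\Gamma$ \emph{simulational} if it has four properties that allow machines to simulate one another, and \emph{looping stable} if it treats all limit repetitions of a pattern alike. Following Welch, they call it \emph{suitable} if the tapes at a limit stage $\nu$ are defined over $L_\nu$ by a fixed first-order formula. Their main result, the most general one known to us, is the following.

\begin{theorem}[{\cite[Theorem 4.14]{BFG}}]\label{thm:BFG}
If $\Gamma$ is simulational, looping stable and suitable, then $\Sigma_\Gamma=\Tau_\Gamma$.
\end{theorem}

The last section of \cite{BFG} before its conclusion examines the need for looping stability. The need for suitability is not examined there. Suitability is a strong assumption: it leaves only countably many possible behaviors, and it forbids the rule at stage $\nu$ to use anything beyond $L_\nu$.

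Several of our tools come from earlier work. From \cite{BFG} we take the enumeration of the distinct snapshots of the universal machine and the analysis of loops; precise references are given where they are used. Evaluating constructible truth with a stack goes back to Koepke and Siders \cite{KS}. Carl \cite{Carl} uses it, together with depth-first search, for $\alpha$-register machines, whose behavior changes when $L_\alpha\models\mathrm{ZF}^-$. Bounding ordinals by a tree of attempts to build an ill-founded model is a classical method, found in the work of Gostanian \cite{Go} and in Girard's $\beta$-logic \cite{Gi}; see also \cite{Ag}.

\subsection{Results and plan of the paper}

Section \ref{sec:idea} explains the method informally. Section \ref{sec:defs} contains the definitions. There we call $\Gamma$ \emph{$\Sigma_k$-invariant} if the limit snapshots are a function of the $\Sigma_k$ theory of the least admissible set containing the history. This function need not be definable. Suitable operators are $\Sigma_1$-invariant, and so are rules built from $\Pi^1_1$ tests on the history.

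Section \ref{sec:main} contains the positive results. Let $\Theta_\Gamma$ be the order type of the set of accidentally clockable ordinals.
\begin{itemize}
\item For every simulational $\Gamma$, the accidentally writable reals are the reals of an explicit structure $L_{\Theta_\Gamma}[x]$, and $\Sigma_\Gamma$ is the $\om_1$ of this structure (Theorem \ref{thm:structure}).
\item For simulational and suitable $\Gamma$, we have $\Sigma_\Gamma=\Tau_\Gamma$ if and only if $\Theta_\Gamma=\Tau_\Gamma$ (Corollary \ref{cor:suitable}). Looping stability implies the latter equality.
\item For simulational, looping stable and $\Sigma_1$-invariant $\Gamma$, we have $\Sigma_\Gamma=\Tau_\Gamma$. This is the main theorem (Theorem \ref{thm:main}).
\end{itemize}

In Section \ref{sec:counter} we build a simulational, looping stable and $\Sigma_2$-invariant operator with $\Sigma_\Gamma<\Tau_\Gamma$ (Theorem \ref{thm:counter}). So suitability cannot simply be deleted from Theorem \ref{thm:BFG}, and the main theorem is optimal in the hierarchy of invariance conditions.

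\section{Naming ordinals without writing them}\label{sec:idea}

List the distinct limit snapshots of the universal computation in order of first appearance as $(x_\alpha)_{\alpha<\Theta}$. The real $x_\alpha$ need not compute a code for $\alpha$. It can nevertheless serve as a \emph{name} for $\alpha$: a machine holding $x_\alpha$ can run the universal computation until $x_\alpha$ appears, and on the way it meets exactly the names of the smaller ordinals. Machines can therefore quantify over ordinals that they may be unable to write. This is enough to evaluate truth in constructible levels below $\Theta$. It follows that the only obstacle to writing an ordinal below $\Theta$ is that it looks uncountable.

An ordinal that looks uncountable reflects first-order statements. For a suitable operator, reflection makes snapshots repeat, and Theorem \ref{thm:BFG} follows quickly.

For the main theorem we must reflect statements about the next admissible set, and this set may reach beyond $\Theta$. So we take only those $\Sigma_1$ statements about the history up to $\Sigma$ that are verified before $\Theta$. We then find a shorter history whose \emph{entire} $\Sigma_1$ theory consists of these statements. It is read off a branch through a tree, and the tree has a branch because otherwise a machine would spend too long searching it.

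\section{Definitions and conditions on operators}\label{sec:defs}

\subsection{Words, machines and admissible sets}

Words are indexed by ordinals, and a \emph{limit word} is one of limit length. We write $h^\alpha$ for $\alpha$ consecutive copies of $h$. The \emph{contraction} $\ctr(h)$ is obtained by replacing each maximal interval on which $h$ is constant by a single letter.

Fix an alphabet $n=\{0,\dots,n-1\}$ with $n\geq2$. A \emph{$\Gamma$-machine} is a three-tape ITTM over $n$ whose tape contents at a limit stage are obtained by applying the operator $\Gamma$ to the sequence of earlier contents. A \emph{snapshot} consists of the tape contents, the head position and the state. Machines start on blank tapes unless an input is mentioned, and a halted machine keeps its last snapshot.

Reals are binary sequences. A real is \emph{writable} if it is the output of a halting machine. It is \emph{eventually writable} (e.w.) if it stays on the output tape of some machine from some stage on, and \emph{accidentally writable} (a.w.) if it appears on a tape of some machine. A \emph{code} is a real $w$ describing a well-order of a subset of $\om$, whose type we write $|w|$. Through codes the three notions apply to ordinals, with suprema $\lambda\leq\zeta\leq\Sigma$.

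A stage is \emph{clockable} if some machine halts there, and \emph{eventually clockable} if the output of some non-halting machine changes there for the last time. It is \emph{accidentally clockable} (a.c.) if some machine then has a tape content not seen before on any of its tapes. The suprema are $\gamma$, $\eta$ and $\Tau$. All these ordinals depend on $\Gamma$, which we usually omit.

Admissible sets are always assumed to contain $\om$, and $\mathrm{KP}$ includes Infinity. We write $\xi^+$ for the least admissible ordinal above $\max(\xi,\om)$. Besides $\Sigma_1$-recursion, $\Sigma_1$-collection and condensation, we use three standard facts \cite[Chapters II and V]{Ba}.
\begin{itemize}
\item[(A1)] The well-founded part of an $\om$-model of $\mathrm{KP}$ is admissible.
\item[(A2)] If a well-founded extensional relation belongs to an admissible set, so does its transitive collapse.
\item[(A3)] For admissible $\xi$, every element of $L_{\xi^+}$ is $\Sigma_1$-definable there from finitely many ordinals $\leq\xi$.
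\end{itemize}

For a sequence of reals $z=(z_\alpha)_{\alpha<\theta}$, the levels $L_\beta[z]$ are formed with the binary predicate ``$\alpha<\theta$ and $z_\alpha(i)=1$''. We write $\Ad(z)=L_{o(z)}[z]$ for the least admissible set containing $z$. For a finite tuple $\bar\alpha$ of ordinals below $\theta$, we write $\Th_k(z,\bar\alpha)$ for the set of $\Sigma_k$ formulas $\psi$ such that $\Ad(z)\models\psi(z,\bar\alpha)$.

\subsection{Conditions on operators}

We state the conditions of \cite{BFG} in their cell-wise form; see \cite[Remark 3.32]{BFG}.

\begin{definition}[\cite{BFG}]
The operator $\Gamma$ is \emph{simulational} if it gives each cell the value $g(h)$, where $h$ is the history of that cell and $g$ is a fixed function on limit words which is
\begin{itemize}
\item \emph{stable}: $g(v^\alpha)=v$ for every symbol $v$;
\item \emph{asymptotic}: $g(h)=g(h')$ if $h'$ is a non-empty final segment of $h$;
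\item \emph{contraction-proof}: $g(h)=g(h')$ if $\ctr(h)=\ctr(h')$.
\end{itemize}
It is \emph{looping stable} if moreover $g(h^\alpha)=g(h^\om)$ for all limit words $h$ and limit ordinals $\alpha$. It is \emph{suitable} if there is a formula $\varphi$ such that cell $i$ of machine $m$ on input $y$ receives the value $v$ at a limit stage $\nu$ exactly when $L_\nu[y]\models\varphi(i,m,y,v)$.
\end{definition}

From now on all operators are simulational.

\begin{definition}[Universal history]
Let $S(\alpha)$ be the real coding, in a fixed recursive way, the snapshots of all $\Gamma$-machines at stage $\om\cdot\alpha$. Let $H_\nu=(S(\alpha))_{\alpha<\nu}$.
\end{definition}

By asymptoticity and induction, the future of a machine depends only on its present snapshot. In particular,
\begin{equation}\label{eq:shift}
S(\alpha)=S(\beta)\implies S(\alpha+\xi)=S(\beta+\xi)\quad\text{for all }\xi.
\end{equation}
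Note also that the full computations below stage $\om\cdot\nu$ are uniformly $\Delta_1$-definable from $H_\nu$ in $\Ad(H_\nu)$, since only finite runs have to be filled in.

\begin{definition}[Invariance]
The operator $\Gamma$ is \emph{$\Sigma_k$-invariant} if for all ordinals $\mu$ and $\nu$,
\[
\Th_k(H_\mu)=\Th_k(H_\nu)\implies S(\mu)=S(\nu).
\]
\end{definition}

\begin{prop}\label{prop:examples}
\textup{(a)} If $\Gamma$ is suitable, then for $\nu>0$ the first-order theory of $L_{\om\cdot\nu}$ determines $S(\nu)$, and $\Gamma$ is $\Sigma_1$-invariant.

\textup{(b)} Suppose each condition $g(h)=v$ is a Boolean combination of $\Sigma_1$ statements about $h$ in the least admissible set containing $h$. Then $\Gamma$ is $\Sigma_1$-invariant.
\end{prop}

\begin{proof}
(a) The formula $\varphi$ gives the snapshots of the machines still running. Evaluated in lower levels, it gives all earlier limit snapshots. So the theory also says which machines have halted, and with which snapshots. Finally, ``$L_{\om\cdot\nu}\models\chi$'' is a $\Sigma_1$ statement about $H_\nu$ in $\Ad(H_\nu)$.

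(b) A $\Sigma_1$ statement holds in the least admissible set containing $h$ if and only if it holds in a level $L_\beta[h]\ni h$ such that no level up to $\beta$ is admissible and contains $h$. For a cell history $h$ of length $\om\cdot\nu$, this is a $\Sigma_1$ statement about $H_\nu$ in $\Ad(H_\nu)$.
\end{proof}

On countable words every $\Pi^1_1$ sentence is equivalent to a $\Sigma_1$ statement of the kind used in (b) \cite[Chapter IV]{Ba}. Further examples are given in Remark \ref{rem:oracles}.

\subsection{Programs}

A \emph{program} is a machine with two kinds of cells: binary \emph{control cells}, which follow the $\liminf$ rule, and \emph{raw cells}, which follow $g$. The next proposition plays the role of \cite[Proposition 4.6]{BFG}, but it does not need looping stability.

\begin{prop}\label{prop:twin}
Every program can be carried out by a $\Gamma$-machine, each step of the program taking finitely many steps.
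\end{prop}

\begin{proof}
Represent a control cell by two cells, read as $0$ if they agree and as $1$ otherwise. Working modulo $n$, switch it on by $(v,v)\mapsto(v+1,v)$ and off by $(v+1,v)\mapsto(v+1,v+1)$.

We check the limit stages by induction. If the switches are bounded below the stage, both cells keep their values by stability and asymptoticity. If they are cofinal, every change of the first cell has been repeated by the second, and the two cells agreed at all earlier limits of switches. Their histories then have the same contraction. So they receive the same value, and the pair reads $0$.
\end{proof}

All the usual ITTM techniques are thus available on control cells. A program can use $\om$ many registers holding reals, decide whether a real is a code, and perform recursions along a code \cite{HL}.

A program can also simulate $\Gamma$-machines, keeping each simulated cell in one raw cell, and it can pause, inspect and restart the simulations. Indeed, the history of the raw cell since the last restart has the same contraction as the simulated history; compare \cite[Proposition 3.34]{BFG}. In particular a program can run through $S(0),S(1),\dots$, and hence through all a.w.\ reals.

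A \emph{procedure} is a program that may call itself, with reals as arguments and results. We only use procedures in which a call returns provided all its subcalls do.

\begin{prop}\label{prop:stack}
For each procedure there is a program that halts on every argument. It gives the result of the call if this call returns. Otherwise it gives the arguments of an infinite chain of nested calls.
\end{prop}

\begin{proof}
Give each depth $k<\om$ its own storage, which the caller initializes. Give it also a control cell that is on exactly while a call at depth $k$ is open. At a limit stage this cell is on if and only if a single call at depth $k$ has been open throughout a final segment of time. Such depths form an initial segment of $\om$, and a scan of at most $\om$ steps tells whether it is finite.

If it is finite, the deepest open call resumes in its limit state. Its storage is correct because pauses do not affect limit values. If it is infinite, we output the stored arguments and halt.

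A call that never returns has a subcall that never returns. So if the first call never returns, an infinite chain is found, at the latest at the supremum of the starting times of these nested calls.
\end{proof}

\section{Writing and clocking without suitability}\label{sec:main}

\begin{definition}[Names]
An ordinal $\alpha$ is \emph{new} if $S(\alpha)\neq S(\beta)$ for all $\beta<\alpha$. Let $N$ be the set of new ordinals and $(\tau_\alpha)_{\alpha<\Theta}$ its increasing enumeration. The real $x_\alpha=S(\tau_\alpha)$ is the \emph{name} of $\alpha$, and $x=(x_\alpha)_{\alpha<\Theta}$.
\end{definition}

Every $S(\xi)$ is a name. A program compares two named ordinals by watching which name appears first. Given $x_\alpha$, it executes a loop ``for all $\beta<\alpha$'' by running through $S$ until $x_\alpha$ appears. The loop may meet a name several times, but the first meetings come in increasing order.

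\begin{prop}\label{prop:basic}
\begin{itemize}
\item[\textup{(a)}] If a machine has at stage $\om\cdot\alpha+k$, with $k<\om$, a snapshot that it never had before, then $\alpha\in N$.
\item[\textup{(b)}] $\Tau=\sup N$, and $\om\cdot(\alpha+1)<\Tau$ for all $\alpha\in N$.
\item[\textup{(c)}] $\om^\Theta=\Theta$, and $\Theta$ is the order type of the set of a.c.\ ordinals.
\item[\textup{(d)}] The a.w.\ ordinals are exactly those below $\Sigma$, and $\Sigma\leq\Theta\leq\Tau$.
\end{itemize}
\end{prop}

\begin{proof}
(a) If $S(\alpha)=S(\beta)$ with $\beta<\alpha$, the snapshot already occurred at stage $\om\cdot\beta+k$.

For the other parts we let programs \emph{announce} reals. As in \cite[Proposition 2.1]{BFG}, the first cell is kept at $1$ on the output tape and at $0$ on the other tapes. The next two output cells represent a control cell. To announce $y$, copy $y$ to the rest of the output tape, then switch this control cell on and off. The first announcement of any real occurs at an a.c.\ stage, and distinct announcements are at least $\om$ steps apart. So by (a):
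\begin{equation}\label{eq:count}
\text{the first announcements of a program have order type at most }\Theta.
\end{equation}

(b) By (a), $\Tau\leq\sup_{\alpha\in N}\om\cdot(\alpha+1)$. Announce $S(0),S(1),\dots$, idling for $\om^2$ steps before each announcement. For $\alpha\in N$, the real $S(\alpha)$ is announced at an a.c.\ stage $\om\cdot\alpha'+k\geq\om^2\cdot(\alpha+1)$. Then $\alpha'\in N$ and $\alpha<\om\cdot(\alpha+1)\leq\alpha'\leq\Tau$. Both claims follow. We also see that $\Theta$ is a limit ordinal and that $\Theta\leq\Tau$.

(c) Let $E(\alpha)$ be the procedure ``for all $\beta<\alpha$, for all $k<\om$, call $E(\beta)$''. It always returns. Let each call begin by announcing the initial name and the finite sequence of pairs $(x_\beta,k)$ that led to the call. The first announcements made during the first top-level call of $E(\alpha)$ have order type
\[
e(\alpha)=1+\sum_{\beta<\alpha}e(\beta)\cdot\om\geq\om^\alpha .
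\]
Run $E$ on $S(0),S(1),\dots$ in turn. By \eqref{eq:count}, $\om^\alpha\leq\Theta$ for all $\alpha<\Theta$, so $\om^\Theta=\Theta$. The order type of the a.c.\ ordinals is at least $\Theta$ by the program in (b), and at most $\om\cdot\Theta=\Theta$ by (a).

(d) A program running through the a.w.\ reals can write out everything Turing reducible to each of them. So the a.w.\ ordinals are closed downward and under successor. A program can also, for each a.w.\ code $w$, announce the pairs $(w,i)$ in the order given by $w$. Then \eqref{eq:count} gives $|w|\leq\Theta$.
\end{proof}

A sequence of reals $z=(z_\alpha)_{\alpha<\theta}$, with $\theta\leq\Theta$, is \emph{available from} a real $p$ if some program, given $p$ and a name $x_\alpha$, decides whether $\alpha<\theta$ and if so writes $z_\alpha$. The next proof adapts the methods of \cite{KS} and \cite[Proposition 4.28]{BFG} to names.

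\begin{prop}\label{prop:truth}
Let $z$ be available from $p$. Given $p$, a formula $\varphi$, and names for $\beta>0$ and for ordinals $\bar\alpha$ below $\beta$, a program can decide whether $L_\beta[z]\models\varphi(\bar\alpha)$. Given $p$ and $x_\beta$, a program can write all reals of $L_\beta[z]$ in turn and halt.
\end{prop}

\begin{proof}
A \emph{term of level $\beta$} is a tuple $(\beta,\varphi,\bar t)$, where $\bar t$ is a finite list of terms of lower level. It denotes $\{u\in L_\beta[z]:L_\beta[z]\models\varphi(u,\bar t)\}$. The terms of level below $\beta$ denote exactly the elements of $L_\beta[z]$. The term $\check\alpha=(\alpha,\text{``$u$ is an ordinal''})$ denotes $\alpha$. A term is a finite object labelled by ordinals, so it can be stored using names. Nested loops run through all terms of level below a named ordinal.

To evaluate $L_\beta[z]\models\varphi(\bar t)$ we recurse on $\varphi$, using such loops for the quantifiers. For atomic statements about terms $s,t$, put $\mu=\max(\lev s,\lev t)$ and use these clauses.
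\begin{itemize}
\item[(0)] If $\lev s<\lev t$ and $t=(\mu,\psi,\bar t)$, then $s\in t$ iff $L_\mu[z]\models\psi(s,\bar t)$.
\item[(1)] $s=t$ iff $u\in s\leftrightarrow u\in t$ for all terms $u$ of level below $\mu$.
\item[(2)] If $\lev s\geq\lev t$, then $s\in t$ iff $u=s$ and $u\in t$ for some $u$ of level below $\lev t$.
\item[(3)] The predicate holds of $(s,t)$ iff $s=\check\alpha$ and $t=\check\imath$ for some $\alpha\leq\lev s$ and finite $i\leq\lev t$ with $\alpha<\theta$ and $z_\alpha(i)=1$.
\end{itemize}
Assign the pair $(\beta,\text{length of }\varphi)$ to an evaluation of $\varphi$ in $L_\beta[z]$, and the pair $(\mu,\om+j)$ to a use of clause $(j)$. These pairs decrease lexicographically along calls. So every call returns, and Proposition \ref{prop:stack} gives the program. For the last claim, write $\{i<\om:\check\imath\in t\}$ for each term $t$ of level below $\beta$.
\end{proof}

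\begin{theorem}\label{thm:structure}
Let $\Gamma$ be any simulational operator and let $M=L_\Theta[x]$. The a.w.\ reals are exactly the reals of $M$, and the a.w.\ ordinals are exactly the ordinals countable in $M$. Thus $\Sigma=\om_1^M$, where $\om_1^M$ means $\Theta$ if $M$ has no uncountable ordinal.
\end{theorem}

\begin{proof}
An a.w.\ real is Turing reducible to some name, so it lies in $M$. Conversely, $x$ is available without a parameter. Applying the last part of Proposition \ref{prop:truth} to $S(0),S(1),\dots$ in turn writes every real of $M$.

An ordinal countable in $M$ has a code in $M$, so it is a.w. Conversely, an a.w.\ ordinal $\alpha$ is below $\Theta$ and has a code $w\in M$. The isomorphism between $\alpha$ and the order $w$ is built by a recursion of length $\alpha$, each step of which needs at most $\om$ further levels. It lies in $M$ because $\Theta$ is closed under sums and products.
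\end{proof}

\begin{cor}\label{cor:suitable}
Let $\Gamma$ be simulational and suitable. Then $\Sigma=\Tau$ if and only if the set of a.c.\ ordinals has order type $\Tau$.
\end{cor}

\begin{proof}
Necessity follows from $\Sigma\leq\Theta\leq\Tau$. For sufficiency, suppose $\Sigma<\Theta=\Tau$ and take $\nu\in N$ with $\nu\geq\Sigma$. Then $\om\cdot\nu<\Theta$. Running Proposition \ref{prop:truth}, with $z$ empty, on all names shows that the theory of $L_{\om\cdot\nu}$ is a.w. This theory computes a copy of the elementary substructure of definable elements, which collapses to some $L_{\om\cdot\mu}$. Hence $\om\cdot\mu$ is a.w., and $\mu<\Sigma\leq\nu$. But $S(\mu)=S(\nu)$ by Proposition \ref{prop:examples}(a), contradicting $\nu\in N$.
\end{proof}

We now bring in looping stability. Parts (a) and (b) below are \cite[Corollary 3.42 and Proposition 3.44]{BFG}, restated for $S$.

\begin{prop}\label{prop:loop}
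Let $\Gamma$ be looping stable.
\begin{itemize}
\item[\textup{(a)}] If $\beta>0$, $S(\alpha)=S(\alpha+\beta)$, and $S(\alpha+\beta\cdot\om)$ occurs in $[\alpha,\alpha+\beta)$, then $N\subseteq\alpha+\beta$.
\item[\textup{(b)}] If $0<\alpha<\Tau$, then $N$ meets $[\alpha,\alpha\cdot\om^\om)$.
\item[\textup{(c)}] $\Theta=\Tau$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Write the segment of $S$ on $[\alpha,\alpha+\beta)$ as $K_1K_2$, where $K_2$ begins with $S(\alpha+\beta\cdot\om)$. By \eqref{eq:shift}, from the start of $K_2$ the sequence $S$ reads $(K_2K_1)^\om$, followed by the first letter of $K_2$. By induction it then repeats $K_2K_1$ forever: use \eqref{eq:shift} at successor steps, and asymptoticity and looping stability in each cell at limit steps.

(b) Suppose not, and put $\beta_0=\alpha$. Given $\beta_i\in[\alpha,\alpha\cdot\om^i]$, let $\alpha_i$ be the first occurrence of $S(\beta_i)$. It is new, so $\alpha_i<\alpha$. Write $\beta_i=\alpha_i+\delta_i$ and put $\beta_{i+1}=\alpha_i+\delta_i\cdot\om\leq\beta_i\cdot\om$. The $\alpha_i$ cannot decrease forever, so $\alpha_i\leq\alpha_{i+1}<\beta_i$ for some $i$. By (a), $N\subseteq\beta_i$. Hence $N\subseteq\alpha$, contradicting $\alpha<\Tau$.

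(c) We show $\tau_\alpha<\om^{\om\cdot(\alpha+1)}$ by induction. All earlier $\tau_\beta$ are below $\om^{\om\cdot\alpha}$. Either $\tau_\alpha$ is too, or it is the least new ordinal $\geq\om^{\om\cdot\alpha}$ and (b) applies. Since $\om^\Theta=\Theta$, we get $N\subseteq\Theta$, so $\Tau\leq\Theta$.
\end{proof}

Corollary \ref{cor:suitable} and Proposition \ref{prop:loop}(c) already contain Theorem \ref{thm:BFG}. We come to the main theorem.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a simulational, looping stable and $\Sigma_1$-invariant operator on any finite number of symbols. Then $\Sigma_\Gamma=\Tau_\Gamma$.
\end{theorem}

The proof takes four propositions. The first adds a time bound to the dovetailing argument of \cite[Proposition 3.36]{BFG}.

\begin{prop}\label{prop:eventual}
Let $p$ be e.w., and suppose the output register of a program $Q$ on input $p$ is eventually constant with value $y$. Then $y$ is e.w., and the register is constant from some stage below $\Tau$. If $Q$ halts on $p$, it does so before $\Tau$.
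\end{prop}

\begin{proof}
Simulate a machine that eventually writes $p$. In parallel run $Q$ on its current output, and restart $Q$ whenever that output changes or has changed cofinally often. Keep copying the register of $Q$ to the output tape. This eventually writes $y$.

Let $\sigma$ be the least stage from which the cells holding the simulated output and the register of $Q$ no longer change. The snapshot at $\sigma$ has not occurred before, since otherwise these cells would be constant from the earlier occurrence. So $\sigma<\Tau$ by Proposition \ref{prop:basic}(a,b). The simulation of $Q$ is no faster than $Q$ itself, which gives the bound. For the last claim, let $Q$ signal halting in a reserved bit of its register.
\end{proof}

Until the end of the proof of Theorem \ref{thm:main}, let $\Gamma$ be looping stable, put $\kappa=\Sigma$, and assume for a contradiction that
\[
\kappa<\Theta=\Tau .
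\]
The first claim of the next proposition follows \cite[Propositions 4.18 and 4.19]{BFG}.

\begin{prop}\label{prop:kappa}
The name $x_\kappa$ is e.w., and so is the name of every e.w.\ ordinal. Moreover, there are codes $w_\alpha$ with $|w_\alpha|=\alpha$ such that the sequence $z=(w_\alpha\oplus S(\alpha))_{\alpha<\kappa}$ is available from $x_\kappa$. In particular $H_\kappa$ is available from $x_\kappa$.
\end{prop}

\begin{proof}
From a code $w$ for $\alpha<\kappa$, a program computes $S(\alpha)$ by simulating $\om\cdot\alpha$ steps. It also computes $x_\alpha$, by storing $x_\xi$ for $\xi\leq\alpha$ in a recursion along $w$: each $x_\xi$ is the first value of $S$ different from those already stored. By Proposition \ref{prop:eventual}, e.w.\ ordinals have e.w.\ names.

Given a name $x_\alpha$, search the a.w.\ codes in a fixed order for the first $w$ with $x_{|w|}=x_\alpha$. The search succeeds exactly when $\alpha<\kappa$, and we call its result $w_\alpha$. This makes $z$ available from $x_\kappa$. Now put $S(0),S(1),\dots$ in turn in the output register, performing the search each time. The first search that never ends is the one for $x_\kappa$, which is therefore e.w.
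\end{proof}

For a sequence of reals $H$ and ordinals $\bar\alpha$ below its length, let $V(\beta,H,\bar\alpha)$ be the set of $\Sigma_1$ formulas $\psi$ such that, for some $\beta'<\min(\beta,o(H))$,
\[
H\in L_{\beta'}[H]\quad\text{and}\quad L_{\beta'}[H]\models\psi(H,\bar\alpha).
\]
Here $\beta'<o(H)$ says that no level up to $\beta'$ is admissible and contains $H$. So the definition is $\Delta_1$ over $\mathrm{KP}$. The set $V(\beta,H,\bar\alpha)$ increases with $\beta$, and it equals $\Th_1(H,\bar\alpha)$ once $\beta\geq o(H)$. Put
\[
t(\bar\alpha)=V(\Theta,H_\kappa,\bar\alpha).
\]

\begin{prop}\label{prop:delta}
Let $\bar\alpha$ be a finite tuple of e.w.\ ordinals. Then $t(\bar\alpha)$ is e.w., and there is $\delta\in(\kappa,\Theta)$ with e.w.\ name such that $V(\delta,H_\kappa,\bar\alpha)=t(\bar\alpha)$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:truth} and \ref{prop:kappa}, a program computes $V(\beta,H_\kappa,\bar\alpha)$ from the names of $\beta$, $\kappa$ and $\bar\alpha$. Given the names of $\kappa$ and $\bar\alpha$, run through $S$, and for each name $x_\beta$ met, add this set to the output register. Each bit changes at most once, so the register converges to $t(\bar\alpha)$.

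By Proposition \ref{prop:eventual}, $t(\bar\alpha)$ is e.w.\ and is reached at a stage $\sigma<\Tau$. By then only names $x_\beta$ with $\tau_\beta\leq\sigma$ have been met, and these $\beta$ are bounded in $\Theta$. So some $\delta\in(\kappa,\Theta)$ satisfies the equation. The name of the least one is found by a halting search from e.w.\ data, so it is e.w.
\end{proof}

\begin{prop}[Reflection]\label{prop:reflection}
For every finite tuple $\bar\alpha$ of e.w.\ ordinals there is an e.w.\ ordinal $\nu$ above all of them such that $\Th_1(H_\nu,\bar\alpha)=t(\bar\alpha)$.
\end{prop}

\begin{proof}
Write $t=t(\bar\alpha)$, and take $z$ and $\delta$ from the two preceding propositions. Let $p$ be an e.w.\ real coding $t$ and the names of $\kappa$, $\delta$ and $\bar\alpha$. We look for a structure $\mathcal N=(\om,E,c,d,e,Z,\bar a)$, a function $f:\om\to\delta$ and integers $(b_k)_{k<\om}$ with the following properties.
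\begin{enumerate}
\item $\mathcal N$ satisfies $\mathrm{KP}$ and the statement: ``$c,d,e$ are ordinals, $\om\leq c<d$, the $\bar a$ are below $c$, and $Z$ is a sequence of length $c$ whose $a$-th term is a real $w\oplus s$, where $w$ describes an order isomorphic to $a$''. Let $H$ denote, in $\mathcal N$, the sequence of the second components $s$.
\item For each $\Sigma_1$ formula $\psi$, the sentences $\psi\in V(d,H,\bar a)$ and $\psi\in V(e,H,\bar a)$ are both true in $\mathcal N$ if $\psi\in t$, and both false if $\psi\notin t$.
\item $f$ is strictly increasing on the $E$-members of $d$, and $f(\bar a)=\bar\alpha$. If $k\mathrel{E}c$, then $f(k)<\kappa$, and for each $i<\om$ the $i$-th bit of $Z(k)$ in $\mathcal N$ is $z_{f(k)}(i)$.
\item $b_0\mathrel{E}e$, and $b_{k+1}\mathrel{E}b_k$ for all $k$.
\end{enumerate}

\emph{The tree.} Describe $\mathcal N$ by a function $D:\om\to\om$ giving a truth value to each sentence with integer parameters, and a witness to each true existential sentence. The Tarski conditions on $D$ and properties 1--4 form a countable list of requirements. Each requirement involves finitely many of the values $D(k)$, $f(k)$, $b_k$. It can be checked by a halting program from $p$, the values of $f$ being given by names.

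Let $W$ be the tree of finite sequences $(D(k),f(k),b_k)_{k<l}$ in $\om\times\delta\times\om$ that violate no requirement whose values are all present. Membership in $W$ is decidable from $p$, and the infinite branches of $W$ are the solutions of 1--4.

Consider the procedure which, on a node of $W$, loops through $\om\times\delta\times\om$ and calls itself on every immediate extension in $W$. Let $Q$ be the program of Proposition \ref{prop:stack} for this procedure, started at the root. It halts on $p$, and by Proposition \ref{prop:eventual} it does so before $\Tau=\Theta$.

\emph{The tree is ill-founded.} Suppose not. Then $Q$ visits every node. The stage at which the first call on a node returns decreases strictly when the node is extended. So the root of $W$ has rank less than $\Theta$.

On the other hand, let $\delta\leq\beta<\Theta$ and take an admissible set $B$ containing $z$ and $\beta$. Interpret $c,d,e,Z,\bar a$ in $B$ as $\kappa,\delta,\beta,z,\bar\alpha$. If $B$ is uncountable, pass to a generic extension in which it is countable; this changes neither the set $W$ nor its rank function. Copy the structure onto $\om$. Let $f$ send each member of $d$ to the ordinal it represents, and everything else to $0$. Properties 1--3 hold, the second because
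\[
V(\delta,H_\kappa,\bar\alpha)=V(\beta,H_\kappa,\bar\alpha)=t .
\]
With this $D$ and $f$ fixed, every finite decreasing sequence of ordinals below $\beta$ supplies values $b_k$, and so a node of $W$. This assignment preserves extension, so the root has rank at least $\beta$. As $\beta$ can be arbitrarily large below $\Theta$, we have a contradiction.

\emph{The branch.} Since $W$ is ill-founded, the call on the root cannot return. So $Q$ outputs a branch, and this branch is e.w. Let $\mathcal N$, $f$, $(b_k)$ be the corresponding solution, and identify the well-founded part of $\mathcal N$ with its transitive collapse.

By property 3, $d$ is a true ordinal. Hence $\mathcal N$ is an $\om$-model and $c$ is a true ordinal $\nu$. A code for $\nu$ is computable from the branch, so $\nu$ is e.w., and in particular $\nu<\kappa$. For $a<\nu$ we have $Z(a)=z_{f(a)}$. The first component of this real has order type $a$ by property 1, and order type $f(a)$ by the definition of $z$. So $f(a)=a$. It follows that $H=H_\nu$ and $\bar a=\bar\alpha$.

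By (A1), the well-founded part of $\mathcal N$ includes $\Ad(H_\nu)$. By property 4, $e$ lies above all true ordinals of $\mathcal N$. So every formula of $\Th_1(H_\nu,\bar\alpha)$ is verified in $\mathcal N$ at a level below $e$. With property 2 and absoluteness we obtain
\[
t=V(d,H_\nu,\bar\alpha)\subseteq\Th_1(H_\nu,\bar\alpha)\subseteq V(e,H,\bar a)^{\mathcal N}=t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:reflection} three times: to the empty tuple, obtaining $\nu_0$; to $(\nu_0)$, obtaining $\nu_1>\nu_0$; and to $(\nu_0,\nu_1\cdot\om)$, obtaining $\nu_2>\nu_1\cdot\om$. The last application is allowed because $\nu_1\cdot\om$ is e.w. Dropping parameters gives
\[
\Th_1(H_{\nu_0})=\Th_1(H_{\nu_1})=\Th_1(H_{\nu_2})
\quad\text{and}\quad
\Th_1(H_{\nu_1},\nu_0)=\Th_1(H_{\nu_2},\nu_0).
\]
By invariance, $S(\nu_0)=S(\nu_1)=S(\nu_2)$.

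For $j=1,2$, write $\nu_j=\nu_0+\beta_j$ and put $\mu_j=\nu_0+\beta_j\cdot\om$. By \eqref{eq:shift}, $H_{\mu_j}$ is obtained from $H_{\nu_j}$ by repeating $\om$ times the part that starts at $\nu_0$. Hence $\Ad(H_{\mu_j})=\Ad(H_{\nu_j})$, and $H_{\mu_j}$ is $\Sigma_1$-definable there from $H_{\nu_j}$ and $\nu_0$, by a formula independent of $j$. Therefore $\Th_1(H_{\mu_1})=\Th_1(H_{\mu_2})$, and invariance gives $S(\mu_1)=S(\mu_2)$.

Now $\nu_0\leq\mu_1\leq\nu_1\cdot\om<\nu_2$. So $S(\mu_2)$ occurs in $[\nu_0,\nu_2)$, and Proposition \ref{prop:loop}(a) gives $N\subseteq\nu_2$. Then $\Tau\leq\nu_2<\kappa$, a contradiction.
\end{proof}

The other two equalities follow as in \cite[Corollaries 4.30 and 4.31]{BFG}.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, $\lambda=\gamma$ and $\zeta=\eta$.
\end{cor}

\begin{proof}
Counting through a writable or e.w.\ code gives $\lambda\leq\gamma$ and $\zeta\leq\eta$. Conversely, let a machine $m$ halt, or change its output for the last time, at stage $\alpha$. Then $\alpha<\Tau=\Sigma$ by Proposition \ref{prop:eventual}. Run through the a.w.\ codes $w$, each time putting $w$ on the output and simulating $m$ for $|w|$ steps. In the first case, halt if $m$ has halted. In the second, continue the simulation, and pass to the next code only when the output of $m$ changes. This writes, respectively eventually writes, an ordinal $\geq\alpha$.
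\end{proof}

\section{A counter-example with a $\Sigma_2$-invariant operator}\label{sec:counter}

The operator of this section hands out a prescribed sequence of distinct reals, one at a time. We choose the sequence so that its length looks uncountable to every machine.

\begin{theorem}\label{thm:counter}
There are a three-symbol simulational, looping stable and $\Sigma_2$-invariant operator $\Gamma$, agreeing with the $\limsup$ rule on binary histories, and an ordinal $\kappa$ such that
\[
\lambda_\Gamma\leq\zeta_\Gamma\leq\Sigma_\Gamma\leq\kappa<\min(\gamma_\Gamma,\eta_\Gamma,\Tau_\Gamma).
\]
\end{theorem}

We first need a way to send a whole real through a single cell. Put $[k]=2(01)^{k+1}$. For $i<\om$ and a real $y$, the \emph{message} of $(i,y)$ is the word $[k_0][k_1][k_2]\cdots$, where $k_l$ is the code number of the pair $(i,y{\restriction}l)$. A message has no two equal adjacent letters and is not ultimately periodic. Each of its non-empty final segments computes $(i,y)$. A word of length $\om$ \emph{carries} $(i,y)$ if it shares a non-empty final segment with this message.

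\begin{definition}[The listing operator]
Let $r=(r_\xi)_{\xi\leq\kappa}$ be a sequence of distinct reals. For $0<\nu\leq\kappa$, a word is \emph{$(i,\nu)$-special} if, for some $\alpha<\nu$, it has a final segment
\[
\prod_{\alpha\leq\xi<\nu}u_\xi\qquad\text{where each $u_\xi$ carries $(i,r_\xi)$.}
\]
The operator $\Gamma_r$ is given by the cell rule
\[
g(h)=\begin{cases}
r_\nu(i)&\text{if $\ctr(h)$ is $(i,\nu)$-special,}\\
\limsup h&\text{if $\ctr(h)$ is not special.}
\end{cases}
\]
\end{definition}

\begin{prop}\label{prop:listing}
The operator $\Gamma_r$ is well defined, simulational and looping stable. It agrees with the $\limsup$ rule on binary histories, and $g(h^\alpha)$ is the largest letter of $h$ for every limit $\alpha$. If $r_0$ is writable, a program writes $r_\xi$ for all $\xi\leq\kappa$, in order.
\end{prop}

\begin{proof}
A non-empty final segment of a product as above is again such a product, with the same $i$ and $\nu$. The product determines its factors, hence $i$ and $\nu$. Since any two final segments of a word are comparable, $g$ is well defined and asymptotic. It is contraction-proof by its form. Constant words and binary words do not have special contractions, which gives stability and the claim on binary histories.

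Let $h$ be non-constant and $\alpha$ a limit ordinal. Cut $\ctr(h^\alpha)$ into consecutive blocks of length $\om$. If $\ctr(h)$ is finite, every block is ultimately periodic and so carries nothing. If $\ctr(h)$ is infinite, its first $\om$ letters give one block in each copy of $h$, and all these blocks share a non-empty final segment. But the factors $u_\xi$ of a special word carry distinct pairs. In neither case is $\ctr(h^\alpha)$ special. So $g(h^\alpha)$ is the largest letter of $h$, and $\Gamma_r$ is looping stable.

The program reserves one raw cell for each $i<\om$. In round $\xi$ it holds $r_\xi$ in a register. By dovetailing, it writes the successive letters of the message of $(i,r_\xi)$ in the $i$-th cell, for every $i$. After $\nu$ rounds, with $0<\nu\leq\kappa$ a successor or a limit, the contracted history of that cell is $(i,\nu)$-special. So the cells hold $r_\nu$, which the program copies to its register.
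\end{proof}

\begin{remark}\label{rem:oracles}
Take $r=(0^\om,y)$ for any non-zero real $y$. Then $\Gamma_r$ writes $y$. It is $\Sigma_1$-invariant, since $g(h)$ depends only on $\limsup h$ and on which $i$, if any, makes $\ctr(h)$ $(i,1)$-special. These are $\Delta_1$ facts about $h$ that do not mention $y$. So Theorem \ref{thm:main} covers operators for which $\Sigma_\Gamma$ exceeds any given countable ordinal, whereas suitable operators yield only countably many values of $\Sigma_\Gamma$.
\end{remark}

Let $\rho_\xi$ be the $\Sigma_2$ theory of $(L_{\xi^+},\in,\xi)$, seen as a real. Call $\xi$ \emph{sound} if every element of $L_{\xi^+}$ is $\Sigma_2$-definable there from $\xi$. In that case $\rho_\xi$ uniformly computes a copy of $(L_{\xi^+},\in,\xi)$, made of the $\Sigma_2$ definitions. In particular distinct sound ordinals have distinct theories. Since $\om_1$ is not sound, there is a least unsound ordinal $\pi$. Put $A=L_{\pi^+}$, and let $X$ be the set of elements $\Sigma_2$-definable in $A$ from $\pi$.

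\begin{prop}\label{prop:pi}
We have $X\prec_{\Sigma_2}A$ and $X\in A$. The ordinal $\pi$ is a limit of admissible ordinals, and every real of $A$ lies in $L_\pi$.
\end{prop}

\begin{proof}
By $\Sigma_1$-collection, being the $<_L$-least solution of a $\Pi_1$ formula is a $\Sigma_2$ property in $A$. So $X\prec_{\Sigma_2}A$. The collection axioms of $\mathrm{KP}$ are $\Pi_3$ and therefore pass down to $X$, as does the absence of admissible ordinals above $\pi$. The inverse of the collapse of $X$ is thus a $\Sigma_2$-elementary map
\[
j:L_{\bar\pi^+}\to A\qquad\text{with }j(\bar\pi)=\pi .
\]
The ordinal $\bar\pi$ is sound, so $\bar\pi<\pi$.

Let $c\leq\bar\pi$ be the first ordinal moved by $j$. It is uncountable in $L_{\bar\pi^+}$, since $j$ would fix a surjection from $\om$ onto $c$. Hence $A$ has a least uncountable ordinal $\theta\leq j(c)\leq\pi$, and $\theta\in X$.

We claim that $\theta$ is unsound. If $\theta^+<\pi^+$, soundness would make $\theta$ countable in $A$. If $\theta^+=\pi^+$, it would give $X=A$. So $\theta=\pi$ by minimality, and $c=\bar\pi$. Since $\pi=\om_1^A$, the usual condensation arguments inside $A$ give the last two assertions.

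By (A3), every element of $L_{\bar\pi^+}$ has a $\Sigma_1$ definition from $\bar\pi$ and finitely many smaller ordinals. The set of pairs (formula, tuple) that are such definitions belongs to $A$, because $\bar\pi^+<\pi$. As $j$ fixes the tuples, the same pairs, with $\pi$ in place of $\bar\pi$, define in $A$ exactly the elements of $X$. By $\Sigma_1$-replacement, $X\in A$.
\end{proof}

When the $\rho_\xi$ with $\xi<\kappa$ are distinct, let $\Gamma^\kappa$ be the listing operator with $r_\xi=\rho_\xi$ for $\xi<\kappa$ and $r_\kappa=1^\om$.

\begin{definition}
An ordinal $\kappa$ is \emph{closing} if it is a limit of admissible ordinals, the $\rho_\xi$ with $\xi<\kappa$ are distinct, and for the operator $\Gamma^\kappa$ there are $\alpha,\beta<\kappa^+$ with $\beta>0$ such that
\[
S(\alpha)=S(\alpha+\beta)=S(\alpha+\beta\cdot\om)
\quad\text{and}\quad S(\xi)\in L_\kappa\text{ for all }\xi<\alpha+\beta .
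\]
\end{definition}

If $\kappa$ is a limit of admissibles, the sequence $(\rho_\xi)_{\xi<\kappa}$ is uniformly definable over $L_\kappa$. The computations of $\Gamma^\kappa$-machines below $\kappa^+$ are then given by $\Sigma_1$-recursion in $L_{\kappa^+}$. So being closing is a uniformly $\Sigma_1$ property of $\kappa$ in $L_{\kappa^+}$.

In any admissible set the relation $u\in L_{\xi^+}$ is $\Sigma_1$ in $u$ and $\xi$: it says that $u\in L_\beta$ for some $\beta$ with no admissible ordinal in $(\max(\xi,\om),\beta]$. Consequently a single $\Sigma_1$ formula correctly defines the closing ordinals in every admissible set.

\begin{prop}\label{prop:closing}
The ordinal $\pi$ is closing.
\end{prop}

\begin{proof}
All ordinals below $\pi$ are sound, so $\Gamma^\pi$ is defined. For $\xi<\pi^+$ the real $S(\xi)$ lies in $A$, hence in $L_\pi$. It remains to find $\alpha$ and $\beta$.

Consider all cells of all $\Gamma^\pi$-machines. Let $C$ be the set of pairs (cell, symbol) such that the symbol occurs in the cell cofinally below $\pi^+$. Let $\delta_0$ be the supremum of the ordinals of $X$. Since $X\in A$, we have $\delta_0<\pi^+$. By $\Sigma_2$-elementarity, the occurrences below $\pi^+$ of a pair outside $C$ have a bound in $X$, while a pair in $C$ occurs cofinally below $\delta_0$. So $C$ can be read off the computations below $\delta_0$, and $C\in A$. Likewise, a machine that halts before $\pi^+$ halts before $\delta_0$.

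Call a cell \emph{active} if $C$ pairs it with at least two symbols. The other cells are constant on $[\delta_0,\pi^+)$. By $\Sigma_1$-recursion and collection in $A$, there is a continuous increasing sequence $(\delta_\iota)_{\iota\leq\om\cdot2}$ below $\pi^+$ such that, in each interval $[\delta_\iota,\delta_{\iota+1})$, every pair of $C$ occurs and every active cell changes more than $\om\cdot\pi$ times.

At the stages $\delta_\om$ and $\delta_{\om\cdot2}$, every non-empty final segment of the contracted history of an active cell is longer than $\om\cdot\pi$. So this history is not special. At both stages, therefore, each cell holds the largest symbol paired with it in $C$, and all snapshots agree. The segment between the two stages then repeats $\om$ times. By Proposition \ref{prop:listing}, each cell afterwards holds the same largest symbol again. Take $\alpha$ and $\beta$ with $\om\cdot\alpha=\delta_\om$ and $\om\cdot(\alpha+\beta)=\delta_{\om\cdot2}$.
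\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\kappa\leq\pi$ be the least closing ordinal and let $\Gamma=\Gamma^\kappa$. Proposition \ref{prop:listing} gives all the required properties except the inequalities and invariance.

\emph{The inequalities.} By Proposition \ref{prop:loop}(a), every value of $S$ lies in $L_\kappa$, and hence so does every a.w.\ real. Since $\kappa$ is a limit of admissibles, (A2) gives $\Sigma\leq\kappa$.

The real $\rho_0$ is writable by an ordinary ITTM, because $\om_1^{\mathrm{CK}}$ is \cite{HL}. So the program of Proposition \ref{prop:listing} obtains $r_\kappa=1^\om$, and recognizes it, at a stage above $\kappa$. It can then halt, or make a last change to its output, or announce $r_\kappa$. Hence $\gamma$, $\eta$ and $\Tau$ all exceed $\kappa$.

\emph{Invariance.} The cell histories, and the final snapshots of halted machines, are $\Delta_1$-definable from the universal history. So it suffices to express each condition $g(h)=v$ by a fixed Boolean combination of $\Sigma_2$ formulas, valid in every admissible set $B$ containing $h$.

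Let $P(h,i,\nu)$ be the following $\Sigma_1$ statement: for some $\alpha<\nu$ the sequence $(L_{\xi^+})_{\alpha\leq\xi<\nu}$ exists, and $\ctr(h)$ has a final segment $\prod_{\alpha\leq\xi<\nu}u_\xi$ in which $u_\xi$ carries $i$ and the $\Sigma_2$ theory of $(L_{\xi^+},\in,\xi)$.

If $\nu\leq\kappa$ and $B\models P(h,i,\nu)$, then $\ctr(h)$ is $(i,\nu)$-special. Conversely, suppose that $\ctr(h)$ is $(i,\nu)$-special. Each factor $u_\xi$ belongs to $B$ and computes $\rho_\xi$. As $\xi<\pi$ is sound, it also computes a copy of $(L_{\xi^+},\in,\xi)$. By (A2) and $\Sigma_1$-replacement over the factors, $B$ contains $\nu$ and the sequence of these structures. So $B\models P(h,i,\nu)$.

In $B$, the condition $\nu\leq\kappa$ is $\Pi_1$, since it says that no ordinal below $\nu$ is closing. For such $\nu$, we have $r_\nu(i)=1$ if and only if $\nu$ is closing or $\rho_\nu(i)=1$. This is $\Sigma_2$ in $B$, because $L_{\nu^+}$ is a $\Sigma_1$-definable subclass of $B$. Hence both ``$\ctr(h)$ is special'' and ``$\ctr(h)$ is $(i,\nu)$-special for some $i,\nu$ with $r_\nu(i)=1$'' are $\Sigma_2$ in $B$, with $h$ as the only parameter. Together with $\limsup h$, which is $\Delta_1$, they determine $g(h)$.
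\end{proof}

\section{Conclusion}

For a simulational operator we always have $\Sigma\leq\Theta\leq\Tau$, so there are two ways for $\Sigma=\Tau$ to fail. New snapshots may be so rare that $\Theta<\Tau$; looping stability prevents this. Or the machines may name an ordinal that is uncountable in $L_\Theta[x]$, and this happens exactly when $\Sigma<\Theta$. For looping stable operators the second failure is prevented by $\Sigma_1$-invariance, but not by $\Sigma_2$-invariance. We have not determined the least value of $\Sigma_\Gamma$ at which it can occur; the least closing ordinal is an upper bound.

\end{document}
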